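\documentclass[11pt,a4paper,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks, linkcolor=blue, citecolor=blue, urlcolor=blue}

\allowdisplaybreaks
\newcommand{\p}{\partial}
\newcommand{\DD}{\mathrm D}
\newcommand{\ve}{\varepsilon}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
{\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation*}{Notation}
}

\begin{document}

\par\noindent{\LARGE\bf
A short proof of the group classification\\
of (1+2)-dimensional nonlinear Schr\"odinger\\ equations with potentials\par}

\vspace{7mm}\par\noindent\hspace*{10mm}\parbox{140mm}{\small
We give a short self-contained proof of the Kurujyibwami--Popovych group classification
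of (1+2)-dimensional nonlinear Schr\"odinger equations with complex-valued potentials and modular nonlinearities.
We project Lie symmetries to the space of the independent variables
and consider potentials modulo suitable functions of time.
The three problems for general, logarithmic and power nonlinearities then merge into one.
An eigenvector argument isolates the scale-invariant potentials.
Every other potential with a symmetry that moves time is stationary in a rotating frame,
so that it can be classified together with its time-dependent counterpart.
The proof also shows that the original list for the logarithmic nonlinearity has to be supplemented with two families of potentials.
}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Nonlinear Schr\"odinger equations with external potentials describe light beams in inhomogeneous media
and trapped Bose--Einstein condensates, with the imaginary part of the potential accounting for gain or loss.
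Their Lie symmetries are a source of exact solutions and depend on both the potential and the nonlinearity.

The transformations that govern this dependence go back to the work of Niederer~\cite{Niederer1973,Niederer1974}
and Boyer~\cite{Boyer1974} on linear equations and to Talanov's lens transformation of the cubic equation~\cite{Talanov1970}.
Gagnon and Winternitz~\cite{GW1993} classified (1+1)-dimensional cubic equations with variable coefficients,
and Nikitin and Popovych~\cite{NP2001} treated arbitrary nonlinearities without potentials.
Equations with potentials were classified in~\cite{PIE2004,PKE2010}
for modular nonlinearities in space dimension one and for the cubic nonlinearity in space dimension two.

Kurujyibwami and Popovych~\cite{KP2020} solved the group classification problem for the class~$\mathscr V$ of equations
\begin{equation}\label{eq:V}
i\psi_t+\Delta\psi+S\psi=0,\qquad S=f(\rho)+V(t,x),\quad \rho:=|\psi|,\quad f_\rho\ne0,\quad x\in\mathbb R^2,
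\end{equation}
where $f$ and~$V$ are smooth complex-valued functions.
Their main theorem \cite[Section~6.4]{KP2020} presents the solution as the union of three lists,
with 15, 15 and 24 cases, for general, logarithmic and power nonlinearities.
Its proof descends through a hierarchy of normalized superclasses of~$\mathscr V$
and then classifies subalgebras of three equivalence algebras, one after another.
The third classification relies on Lie's description of finite-dimensional algebras of vector fields on the line
and on the list of subalgebras of ${\rm sl}(2,\mathbb R)$.
The same algebraic method was later applied to (1+2)-dimensional linear equations~\cite{KPP2024},
and the analogue of~\eqref{eq:V} in space dimension three was taken up in~\cite{MP2025}.
For real potentials, a closely related problem arises in the study of isometries and conformal symmetries
of pp-waves~\cite{KT2004,SG1986}, where rotating frames and inverse-square profiles also occur.

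In the present paper, we prove the main theorem of~\cite{KP2020} by one argument for all nonlinearities.
Three observations shorten the proof.
First, after projection to the $(t,x)$-space, the nonlinearity determines only
which functions of~$t$ can be added to~$V$ and whether time can be reparameterized.
Second, two symmetries with independent $t$-components force the potential to be stationary and homogeneous.
This follows from the existence of an eigenvector and replaces all the classifications of subalgebras.
Third, one symmetry with a nonzero $t$-component can be straightened at the outset,
after which it only makes the coefficients of each normal form constant.

The form of the transformations, the classifying condition, the invariant integers and the splitting by the rank~$r_1$
are taken from~\cite{KP2020,PKE2010}, but everything we need is proved below.
The results of~\cite{KP2020} on wider classes and on arbitrary space dimension are neither used nor reproved.
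The lists of~\cite{KP2020} need a few amendments, which are described in Remark~\ref{rem:Amendments},
and we prove the theorem with these amendments.
We also show that every listed case does occur.

\begin{notation*}
We write $x^\perp:=(-x_2,x_1)$, and $\phi$ is the polar angle of~$x$.
Given an angle $\theta(t)$, we set
\[
u:=(\cos\theta,\sin\theta),\qquad \omega_1:=u\cdot x,\qquad \omega_2:=u^\perp\cdot x.
\]
Unless stated otherwise, $\theta=\kappa t$ with a real constant~$\kappa$.
Subscripts of functions indicate derivatives, $\DD_t$ and~$\DD_a$ are total derivatives, and the star is complex conjugation.
Repeated indices are summed, with $a,b,c\in\{1,2\}$ and $j,l\in\{0,1,2\}$.
The Schwarzian derivative is $\{T,t\}:=(T_{tt}/T_t)_t-\frac12(T_{tt}/T_t)^2$.
Equations are regarded as submanifolds of the second-order jet space~\cite{Olver}.
As is usual in group classification, we work locally near generic points.
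Thus, $\psi\ne0$, the point $(t,x)$ runs through the product of an interval and a disc, and the domain may be shrunk whenever needed.
\end{notation*}

The paper is organized as follows.
In Section~\ref{sec:Trans} we find the point transformations between equations of the form~\eqref{eq:V}.
In Section~\ref{sec:Prelim} we obtain the classifying condition by differentiating them and deal with the symmetries that move time.
Section~\ref{sec:Class} contains the classification and its comparison with the lists of~\cite{KP2020}.

\section{Admissible and equivalence transformations}\label{sec:Trans}

The Wigner time reflection $\tilde t=-t$, $\tilde x=x$, $\tilde\psi=\psi^*$ preserves the class~$\mathscr V$, with $\tilde S=S^*$.

\begin{theorem}\label{thm:Groupoid}
Up to this reflection, the point transformations between two equations~\eqref{eq:V} with coefficients $S$ and~$\tilde S$
are exactly the transformations
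\begin{equation}\label{eq:Trans}
\tilde t=T,\quad \tilde x=T_t^{1/2}O(x+Y),\quad \tilde\psi=e^{Z+i\Phi}\psi,\qquad
\Phi:=\frac{T_{tt}}{8T_t}|x+Y|^2+\frac12Y_t\cdot x+\Sigma,
\end{equation}
for which
\begin{equation}\label{eq:TransS}
T_t\tilde S=S+\Omega,\qquad
\Omega:=\frac18\{T,t\}|x+Y|^2+\frac12Y_{tt}\cdot x+\Sigma_t-\frac14|Y_t|^2-iZ_t-i\frac{T_{tt}}{2T_t}.
\end{equation}
Here $T$, $Z$, $\Sigma$ and the components of~$Y$ are real functions of~$t$, $T_t>0$, and $O$ is a constant orthogonal matrix.
\end{theorem}

\begin{proof}
Let $(\tilde t,\tilde x,\tilde\psi)=(T,X,\Psi)$ be a point transformation between the equations, and set $X^0:=T$.
The chain rule gives
\[
\DD_a\DD_a\Psi=\tilde\psi_{jl}\,\DD_aX^j\,\DD_aX^l+\tilde\psi_j\,\DD_a\DD_aX^j.
\]
Fix a first-order jet. The source equation then fixes $\Delta\psi$, and hence $\DD_a\DD_a\Psi$ and $\DD_a\DD_aX^j$.
The target equation fixes $\tilde\Delta\tilde\psi$ and imposes no other constraint on the~$\tilde\psi_{jl}$.
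So the linear form $\tilde\psi_{jl}\,\DD_aX^j\,\DD_aX^l$ is a multiple of $\tilde\Delta\tilde\psi$, that is,
\[
\DD_aT\,\DD_aT=0,\qquad \DD_aX^b\,\DD_aX^c=\Gamma\delta_{bc}.
\]
These relations are polynomial in $(\nabla\psi,\nabla\psi^*)$ and thus hold for all values of~$\nabla\psi$.
The first one gives $T=T(t)$.
The second one gives $|\DD_1X|=|\DD_2X|$.
Since $\DD_1X$ is real-affine in~$\psi_1$ and $\DD_2X$ does not involve~$\psi_1$, we get $X=X(t,x)$.
For each~$t$, the map~$X$ is a conformal map of the plane and is therefore harmonic.
Defining the vector~$w$ by $w^aX_a=X_t$, we can write the target equation as
\begin{equation}\label{eq:Target}
i(\DD_t\Psi-w^a\DD_a\Psi)+\Gamma^{-1}T_t\,\DD_a\DD_a\Psi+T_t\tilde S\Psi=0.
\end{equation}

Using the Wigner reflection, we assume $T_t>0$. Substitute $\psi_t=i\Delta\psi+iS\psi$ into~\eqref{eq:Target}.
The coefficients of $\Delta\psi^*$ and $\Delta\psi$ give $\Psi_{\psi^*}=0$ and $\Gamma=T_t$.
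A conformal map with a constant factor is a similarity, so
\[
X=T_t^{1/2}O(t)(x+Y),\qquad w=\Big(\frac{T_{tt}}{2T_t}+O^{-1}O_t\Big)(x+Y)+Y_t.
\]
The terms containing $\nabla\psi$ give $\Psi_{\psi\psi}=0$ and $2\nabla\Psi_\psi=iw\Psi_\psi$.
Hence $\Psi=e^{Z(t)+i\Phi}(\psi-p)$, where $p=p(t,x)$, the functions $Z$ and~$\Phi$ are real, and $2\nabla\Phi=w$.
Since $w$ is a gradient, the skew-symmetric matrix $O^{-1}O_t$ vanishes, and $\Phi$ is as in~\eqref{eq:Trans}.
For such a transformation, the chain rule yields the identity
\begin{equation}\label{eq:Identity}
T_te^{-Z-i\Phi}\big(i\tilde\psi_{\tilde t}+\tilde\Delta\tilde\psi+\tilde S\tilde\psi\big)
=\big(i\DD_t+\DD_a\DD_a+T_t\tilde S-\Omega\big)(\psi-p)
\end{equation}
with $\Omega=\Phi_t-|\nabla\Phi|^2-i(Z_t+\Delta\Phi)$, which is the function~$\Omega$ in~\eqref{eq:TransS}.
The remaining condition is therefore $(T_t\tilde S-\Omega)(\psi-p)=S\psi+ip_t+\Delta p$.

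The function $\tilde S$ depends on~$\psi$ only through $|\psi-p|$.
So the left-hand side of this condition is annihilated by the operator $(\psi-p)\p_\psi-(\psi-p)^*\p_{\psi^*}-1$.
Applying this operator to the right-hand side, we obtain
\[
\tfrac12p^*\rho f_\rho\,\psi/\psi^*-p\big(S+\tfrac12\rho f_\rho\big)-ip_t-\Delta p=0.
\]
Only the first term depends on $\arg\psi$. Thus $p=0$, and~\eqref{eq:TransS} follows.
The converse is clear from~\eqref{eq:Identity}.
\end{proof}

Set $\Lambda:=1+\rho f_{\rho\rho}/f_\rho$.
Let $\mathscr P_\lambda$ be the subclass of~$\mathscr V$ in which $\Lambda$ equals the real constant~$\lambda$,
and let $\mathscr V'$ be the subclass in which $\Lambda$ is not a real constant.
Moving a constant from~$f$ to~$V$, we have $f=\delta\ln\rho$ in~$\mathscr P_0$
and $f=\delta\rho^\lambda$ in~$\mathscr P_\lambda$ with $\lambda\ne0$, where $\delta\in\mathbb C\setminus\{0\}$.
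We speak of the \emph{general}, \emph{logarithmic} and \emph{power} cases.
Differentiating~\eqref{eq:TransS} twice in~$\rho$ gives $\tilde\Lambda(e^Z\rho)=\Lambda(\rho)$,
and the Wigner reflection conjugates~$\Lambda$. This proves the following.

\begin{corollary}\label{cor:Partition}
No point transformation connects two different subclasses among $\mathscr V'$ and~$\mathscr P_\lambda$, $\lambda\in\mathbb R$.
\end{corollary}

From now on $f$ is fixed.
Let $\mathcal K$ be the space of smooth \emph{complex} functions of~$t$ in the logarithmic case,
and the space of smooth \emph{real} functions of~$t$ otherwise.
Put $\lambda':=1/\lambda-1/2$ in the power case and $\lambda':=0$ otherwise.
By Theorem~\ref{thm:Groupoid}, the following \emph{elementary transformations} preserve~$f$.
They are equivalence transformations of the subclass in question.
\begin{itemize}\itemsep=0ex
\item
\emph{Gauges} add an arbitrary element of~$\mathcal K$ to~$V$.
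The added function is $\Sigma_t-iZ_t-\delta Z$ in the logarithmic case and $\Sigma_t$ otherwise.
We often use gauges without mention.
\item
\emph{Constant rotations and reflections} of~$x$.
\item
\emph{Shifts} $\tilde x=x+Y(t)$ act, modulo~$\mathcal K$, by
\begin{equation}\label{eq:Shift}
\tilde V(t,x)=V(t,x-Y)+\tfrac12Y_{tt}\cdot x.
\end{equation}
\item
\emph{Time changes} are available in the power case, where we take $e^Z=T_t^{-1/\lambda}$. They act by
\begin{equation}\label{eq:Time}
T_t\tilde V(T,T_t^{1/2}x)=V(t,x)+\tfrac18\{T,t\}|x|^2+i\lambda'T_{tt}/T_t.
\end{equation}
\end{itemize}

\section{Preliminary analysis of Lie symmetries}\label{sec:Prelim}

Let $\mathfrak g_V$ be the maximal Lie invariance algebra of~\eqref{eq:V}.
For real functions $\tau(t)$ and $\chi(t)=(\chi^1,\chi^2)$, put
\begin{gather*}
D(\tau):=\tau\p_t+\tfrac12\tau_t\,x\cdot\nabla,\qquad J:=x^\perp\cdot\nabla,\qquad P(\chi):=\chi\cdot\nabla,\\
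M:=i\psi\p_\psi-i\psi^*\p_{\psi^*},\qquad I:=\psi\p_\psi+\psi^*\p_{\psi^*}.
\end{gather*}

\begin{lemma}\label{lem:Criterion}
The algebra~$\mathfrak g_V$ projects to the $(t,x)$-space.
Its image~$\mathfrak a_V$ consists of the vector fields $v=D(\tau)+\kappa J+P(\chi)$, $\kappa\in\mathbb R$, such that
\begin{equation}\label{eq:Crit}
R(v):=vV+\tau_tV-\tfrac18\tau_{ttt}|x|^2-\tfrac12\chi_{tt}\cdot x-i\lambda'\tau_{tt}\in\mathcal K
\end{equation}
and, outside the power case, $\tau_t=0$.
The elements of~$\mathfrak g_V$ lying over~$v$ are
\begin{equation}\label{eq:Lift}
Q=v+\big(\tfrac18\tau_{tt}|x|^2+\tfrac12\chi_t\cdot x+\sigma\big)M+\zeta I,
\end{equation}
where the real functions $\sigma(t)$ and $\zeta(t)$ satisfy
\begin{equation}\label{eq:SigmaZeta}
\begin{array}{ll}
\sigma_t=R(v),\quad \zeta=0&\mbox{in the general case},\\[.3ex]
\sigma_t-i\zeta_t-\delta\zeta=R(v)\qquad&\mbox{in the logarithmic case},\\[.3ex]
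\sigma_t=R(v),\quad \zeta=-\tau_t/\lambda\qquad&\mbox{in the power case}.
\end{array}
\end{equation}
\end{lemma}

\begin{proof}
The local flow of a Lie symmetry consists of transformations~\eqref{eq:Trans}, so its generator has the form~\eqref{eq:Lift}.
Conversely, any vector field~\eqref{eq:Lift} is tangent at $s=0$ to the family~\eqref{eq:Trans} in which
$(T,Y,\Sigma,Z)=(t+s\tau,s\chi,s\sigma,s\zeta)$ and $O$ is the rotation through~$s\kappa$.
Differentiate~\eqref{eq:Identity}, with $\tilde S=S$ and $p=0$, along this family at $s=0$.
This shows that the infinitesimal invariance criterion for~$Q$ is
\[
vV+\tau_tV+\zeta\rho f_\rho+\tau_tf
=\tfrac18\tau_{ttt}|x|^2+\tfrac12\chi_{tt}\cdot x+\sigma_t-i\zeta_t-\tfrac i2\tau_{tt}.
\]
Its $\rho$-derivative is equivalent to $\zeta\Lambda+\tau_t=0$.
This means $\zeta=\tau_t=0$ in the general case, $\tau_t=0$ in the logarithmic case and $\zeta=-\tau_t/\lambda$ in the power case.
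What remains of the criterion is~\eqref{eq:SigmaZeta}, which is solvable exactly when $R(v)\in\mathcal K$.
\end{proof}

Taking $v=0$ gives the symmetries common to all potentials.
They form the algebra $\mathfrak g^\cap=\langle M\rangle$, except in the logarithmic case, where $\mathfrak g^\cap=\langle M,I'\rangle$.
Here $\delta=\delta_1+i\delta_2$, $I':=e^{-\delta_2t}(\delta_2I-\delta_1M)$ if $\delta_2\ne0$, and $I':=I+\delta_1tM$ if $\delta_2=0$.
Since $\mathfrak a_V$ determines~$\mathfrak g_V$, it suffices to classify the algebras~$\mathfrak a_V$.

The vector fields $D(\tau)$ commute with~$J$, and
\begin{equation}\label{eq:Brackets}
[D(\tau),D(\hat\tau)]=D(\tau\hat\tau_t-\hat\tau\tau_t),\qquad
[v,P(\hat\chi)]=P\big(\tau\hat\chi_t-\tfrac12\tau_t\hat\chi-\kappa\hat\chi^\perp\big).
\end{equation}
In particular, $\kappa=0$ for any commutator.
A time change replaces~$\tau$ by~$T_t\tau$ and preserves~$\kappa$.
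A shift preserves $\tau$ and~$\kappa$ and replaces~$\chi$ by
\begin{equation}\label{eq:ShiftChi}
\chi+\tau Y_t-\tfrac12\tau_tY-\kappa Y^\perp.
\end{equation}

Let $\mathfrak p\subseteq\mathfrak b\subseteq\mathfrak a_V$ be the ideals defined by $\tau=\kappa=0$ and by $\tau=0$, respectively.
As in~\cite{KP2020}, we set
\[
k_1:=\dim\mathfrak p,\quad k_2:=\dim\mathfrak b/\mathfrak p\in\{0,1\},\quad k_3:=\dim\mathfrak a_V/\mathfrak b,\quad
r_1:=\max_t\dim\{\chi(t)\mid P(\chi)\in\mathfrak p\}.
\]
By Theorem~\ref{thm:Groupoid}, these integers are invariant under all point transformations within~$\mathscr V$.
So is the property that $\kappa$ vanishes on the whole of~$\mathfrak a_V$, since $\kappa$ can only change its sign.

\begin{lemma}\label{lem:Finite}
An element of~$\mathfrak a_V$ is determined by the values of $\tau$, $\tau_t$, $\tau_{tt}$, $\kappa$, $\chi$ and~$\chi_t$
at any one time~$t_0$. In particular, $\dim\mathfrak a_V\leqslant8$.
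\end{lemma}

\begin{proof}
Take four points~$x$ that do not lie on a circle or a line.
The function $\Re R(v)$ has the same value at all of them.
This expresses $\tau_{ttt}$ and~$\chi_{tt}$ linearly in terms of $\tau$, $\tau_t$, $\kappa$ and~$\chi$, with smooth coefficients.
The claim is the uniqueness theorem for this system of ordinary differential equations.
\end{proof}

It follows that restriction to a smaller domain is injective on~$\mathfrak a_V$.
We shrink the domain until $\dim\mathfrak a_V+\dim\mathfrak b$ is as large as possible.
Further shrinking then changes neither~$\mathfrak a_V$ nor the integers $k_1$, $k_2$ and~$k_3$.

We call a potential \emph{steady} if it is a function of $(\omega_1,\omega_2)$ alone, with $\theta=\kappa t$ for some constant~$\kappa$.
For such a potential, $D(1)+\kappa J\in\mathfrak a_V$.

\begin{lemma}\label{lem:Straight}
If $v\in\mathfrak a_V$ and $\tau\ne0$, then elementary transformations take a nonzero multiple of~$v$ to $D(1)+\kappa J$
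and make~$V$ steady with this~$\kappa$.
\end{lemma}

\begin{proof}
We make $\tau=1$ by rescaling~$v$ and, in the power case, by the time change with $T_t=1/\tau$.
The shift with $Y_t-\kappa Y^\perp=-\chi$ removes~$\chi$.
In the coordinates $(t,\omega_1,\omega_2)$ we now have $v=\p_t$,
and~\eqref{eq:Crit} reads $V_t\in\mathcal K$. A gauge makes $V_t=0$.
\end{proof}

\begin{lemma}\label{lem:Scale}
If $k_3\geqslant2$, then the nonlinearity is a power, and elementary transformations reduce the potential to the form
\begin{equation}\label{eq:Homog}
V=|x|^{-2}U(\varpi),\qquad \varpi:=\phi-2\kappa\ln|x|,\quad \kappa\in\mathbb R.
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lem:Criterion}.
Two $t$-components are linearly independent on every subinterval, so their Wronskian is nonzero at some time~$t_0$.
Hence the linear functional $\ell(v):=\tau(t_0)$ on~$\mathfrak a_V$ is nonzero, and there is
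\[
\hat v=D(\hat\tau)+\hat\kappa J+P(\hat\chi)\in\mathfrak a_V\quad\mbox{with}\quad\hat\tau(t_0)=0,\quad\hat\tau_t(t_0)=1.
\]
By~\eqref{eq:Brackets}, $\ell([v,\hat v])=\ell(v)$ for all $v\in\mathfrak a_V$.
So $1$ is an eigenvalue of the transpose of the map $v\mapsto[v,\hat v]$ and, as $\dim\mathfrak a_V<\infty$, of the map itself.
Choose $v\ne0$ with $[v,\hat v]=v$. Being a commutator, $v$ has $\kappa=0$.

Suppose that $v=P(\chi)$. Then $\hat\tau\chi_t=(\frac12\hat\tau_t-1)\chi+\hat\kappa\chi^\perp$.
At~$t_0$ this equation gives $\frac12\chi=\hat\kappa\chi^\perp$, so $\chi(t_0)=0$.
Its derivative at~$t_0$ then gives $\frac32\chi_t=\hat\kappa\chi_t^\perp$, so $\chi_t(t_0)=0$.
By Lemma~\ref{lem:Finite}, $v=0$, a contradiction.

Thus $\tau\ne0$, and by Lemma~\ref{lem:Straight} we may assume $v=D(1)$ and $V=V(x)$.
The relation $[v,\hat v]=v$ now says that $\hat\tau_t=1$ and $\hat\chi_t=0$.
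Subtracting a multiple of~$v$ from~$\hat v$ and making a constant shift, see~\eqref{eq:ShiftChi},
we get $\hat v=D(t)+\hat\kappa J$.
By~\eqref{eq:Crit}, $\frac12x\cdot\nabla V+\hat\kappa V_\phi+V$ is a real constant.
We subtract this constant from~$V$ and integrate, which gives~\eqref{eq:Homog} with $\kappa=\hat\kappa$.
\end{proof}

\section{Group classification}\label{sec:Class}

\subsection{A common list for all nonlinearities}

Put $\ve:=1$ in the logarithmic case and $\ve:=0$ otherwise.
In the list below, $U$ is a complex-valued function or constant, and all other parameters are real.
For a potential that is quadratic in~$x$, we write $H:=2(\Re V_{ab})$ and $\mathfrak p_H:=\{P(\chi)\mid\chi_{tt}=H\chi\}$.
In the power case we also write
\[
\mathfrak s:=\langle D(1),D(t)\rangle\ \ \mbox{if}\ \ \lambda\ne2,\qquad
\mathfrak s:=\langle D(1),D(t),D(t^2)\rangle\ \ \mbox{if}\ \ \lambda=2.
\]

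\begin{theorem}\label{thm:List}
Fix~$f$ and consider Cases 0--14 below, together with Cases 15--19 if $f$ is a power.

{\rm(i)} Elementary transformations reduce any potential to a listed one for which $\mathfrak a_V$ is exactly the listed algebra.

{\rm(ii)} In each case, the listed algebra is contained in~$\mathfrak a_V$ for all the listed potentials
and coincides with~$\mathfrak a_V$ for some of them.

{\rm(iii)} If the algebras~$\mathfrak a_V$ of two equations are those of two different cases,
then no point transformation connects these equations.
\end{theorem}

\begin{enumerate}\setcounter{enumi}{-1}\itemsep=0.3ex
\item $V=U(t,x)$:\quad $\{0\}$.
\item $V=U(x_1,x_2)$:\quad $\langle D(1)\rangle$.
\item $V=U(\omega_1,\omega_2)$, \ $\kappa\ne0$:\quad $\langle D(1)+\kappa J\rangle$.
\item $V=U(t,|x|)+\big(m(t)+i\ve n(t)\big)\phi$:\quad $\langle J\rangle$.
\item $V=U(|x|)+(\mu+i\ve\nu)\phi$:\quad $\langle J,\,D(1)\rangle$.
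\item $V=U(t,x_2)+\frac14A(t)x_1^2+i\ve n(t)x_1$:\quad $\{P(h,0)\mid h_{tt}=Ah\}$.
\item $V=U(x_2)+\frac14\alpha x_1^2+i\ve\nu x_1$:\quad $\{P(h,0)\mid h_{tt}=\alpha h\}+\langle D(1)\rangle$.
\item $V=U(t,\omega_2)+\frac14(h_{tt}/h-\theta_t^2)\omega_1^2+(\theta_th_t/h+\frac12\theta_{tt})\omega_1\omega_2+i\ve n(t)\omega_1$,\\
where $h$ and $\theta$ are functions of~$t$ with $h\theta_t\ne0$:\quad $\langle P(hu)\rangle$.
\item $V=U(\omega_2)+\frac14(\alpha^2-\kappa^2)\omega_1^2+\alpha\kappa\omega_1\omega_2+i\ve\nu\omega_1$, \ $\alpha\kappa\ne0$:\quad
$\langle P(e^{\alpha t}u),\,D(1)+\kappa J\rangle$.
\item $V=U(\omega_2)-\frac14\kappa^2\omega_1^2+(\mu+i\ve\nu)\omega_1$, \ $\kappa\ne0$:\quad $\langle P(u),\,D(1)+\kappa J\rangle$.
\item $V=\frac14x\cdot H(t)x+i\ve n^a(t)x_a+i(1-\ve)n(t)$, \ $V_\phi\ne0$:\quad $\mathfrak p_H$.
\item $V=\frac14\alpha x_1^2+\frac14\beta x_2^2+i\ve\nu_ax_a+i(1-\ve)\nu$, \ $V_\phi\ne0$:\quad $\mathfrak p_H+\langle D(1)\rangle$.
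\item $V=\frac14\alpha\omega_1^2+\frac14\beta\omega_2^2+i\ve\nu_a\omega_a+i(1-\ve)\nu$, \ $V_\phi\ne0$, \ $\kappa\ne0$:\quad
$\mathfrak p_H+\langle D(1)+\kappa J\rangle$.
\item $V=\frac14A(t)|x|^2+i(1-\ve)n(t)$:\quad $\mathfrak p_H+\langle J\rangle$.
\item $V=\frac14\alpha|x|^2+i(1-\ve)\nu$:\quad $\mathfrak p_H+\langle J,\,D(1)\rangle$.
\item $V=|x|^{-2}U(\phi-2\kappa\ln|x|)$, \ $\kappa\ne0$, \ $U$ nonconstant:\quad $\langle D(1),\,D(t)+\kappa J\rangle$.
\item $V=|x|^{-2}U(\phi)$, \ $U$ neither constant nor a multiple of any $\sin^{-2}(\phi-\phi_0)$:\quad $\mathfrak s$.
\item $V=U|x|^{-2}$, \ $U\in\mathbb C\setminus\{0\}$:\quad $\mathfrak s+\langle J\rangle$.
\item $V=Ux_2^{-2}$, \ $U\in\mathbb C\setminus\{0\}$:\quad $\mathfrak s+\langle P(1,0),\,P(t,0)\rangle$.
\item $V=0$:\quad $\mathfrak s+\langle J,\,P(1,0),\,P(t,0),\,P(0,1),\,P(0,t)\rangle$.
\end{enumerate}

\begin{remark}\label{rem:Lift}
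The algebra~$\mathfrak g_V$ is read off from~\eqref{eq:Lift} and~\eqref{eq:SigmaZeta}.
The function~$R$ vanishes on all the listed generators, with two exceptions.
In Cases 3 and~4, $R(J)=V_\phi$.
In Cases 5--12, $R(P(\chi))$ is the result of substituting~$\chi$ for~$x$ in the displayed term of~$V$ that is linear in~$x$.
\end{remark}

\begin{remark}\label{rem:Max}
By~(i), a listed algebra fails to be maximal only if the potential is equivalent to one with a larger listed algebra.
The proof shows that this never happens in Cases 11, 12 and 15--19.
In Case~14 it happens exactly when $f$ is a power and $\nu^2=4\alpha(\lambda')^2$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:List}]
(i) We begin with the potentials covered by Lemma~\ref{lem:Scale}.

\medskip\par\noindent$\boldsymbol{k_3\geqslant2.}$
For the potential~\eqref{eq:Homog} and $v=D(\tau)+\kappa'J+P(\chi)$, the condition~\eqref{eq:Crit} is
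\[
(\kappa'-\kappa\tau_t)V_\phi+\chi\cdot\nabla V-\tfrac18\tau_{ttt}|x|^2-\tfrac12\chi_{tt}\cdot x-\big(i\lambda'\tau_{tt}+R(v)\big)=0,
\]
where $R(v)$ is a real function of~$t$.
For fixed $t$ and~$\varpi$, the five terms are linear combinations of powers of~$|x|$
with the exponents $-2$, $-3\pm2i\kappa$, $2$, $1\pm2i\kappa$ and~$0$, respectively.
So they vanish separately:
\[
(\kappa'-\kappa\tau_t)V_\phi=0,\qquad \chi\cdot\nabla V=0,\qquad \tau_{ttt}=\lambda'\tau_{tt}=0,\qquad \chi_{tt}=0.
\]
If there is a solution with $\chi\ne0$, then $V=V(x_2)$ after a rotation,
and the homogeneity of~$V$ reads $(\frac12x_2+\kappa x_1)V_2+V=0$.
Hence either $V=0$, or $\kappa=0$ and $V=Ux_2^{-2}$. These are Cases 19 and~18.
Otherwise, we have Case~17 if $V_\phi=0$, and Case 15 or~16 if $V_\phi\ne0$.
In each case, the displayed system gives exactly the listed algebra.

\medskip\par
From now on $k_3\leqslant1$.
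If $k_3=1$, then we assume by Lemma~\ref{lem:Straight} that $V$ is steady and $v^0:=D(1)+\kappa J\in\mathfrak a_V$.
We will find~$\mathfrak b$ and a normal form of~$V$, and check that this normal form is again steady if $k_3=1$.
Counting dimensions then gives $\mathfrak a_V=\mathfrak b$ for $k_3=0$
and $\mathfrak a_V=\mathfrak b+\langle D(1)+\kappa J\rangle$ for $k_3=1$.

\medskip\par\noindent$\boldsymbol{r_1=0.}$
Here $\mathfrak p=\{0\}$. If $k_2=0$, we have Cases 0--2.
If $k_2=1$, then by~\eqref{eq:ShiftChi} a shift makes $\mathfrak b=\langle J\rangle$.
So $V_\phi\in\mathcal K$, which gives Case~3 for $k_3=0$.
For $k_3=1$, the shift takes~$v^0$ to $D(1)+\kappa J+P(\chi)$.
The commutator of~$J$ with this vector field is $-P(\chi^\perp)\in\mathfrak p$.
Thus $\chi=0$ and $D(1)\in\mathfrak a_V$. After a gauge, $V_t=0$, which gives Case~4.

\medskip\par\noindent$\boldsymbol{r_1=1.}$
By~\eqref{eq:Brackets}, an element of $\mathfrak b\setminus\mathfrak p$ would turn each~$\chi$ through a right angle, so $k_2=0$.
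All elements of~$\mathfrak p$ have the form $P(hu)$ with one and the same angle~$\theta(t)$.
For $h\ne0$, the condition~\eqref{eq:Crit} for $P(hu)$ is
\[
hV_{\omega_1}-\tfrac12(h_{tt}-\theta_t^2h)\omega_1-\tfrac12(2\theta_th_t+\theta_{tt}h)\omega_2\in\mathcal K.
\]
Therefore,
\begin{equation}\label{eq:Rank1}
V=U(t,\omega_2)+\tfrac14A\omega_1^2+B\omega_1\omega_2+C\omega_1
\end{equation}
with real functions $A$ and~$B$ of~$t$ and with $C\in\mathcal K$.
For this potential, $P(hu)\in\mathfrak p$ if and only if
\begin{equation}\label{eq:h}
h_{tt}=(A+\theta_t^2)h,\qquad 2\theta_th_t+\theta_{tt}h=2Bh.
\end{equation}
By~\eqref{eq:Shift}, the shift with $Y=y(t)u$ preserves $A$ and~$B$, and modulo~$\mathcal K$ it acts by
\begin{equation}\label{eq:y}
C\mapsto C+\tfrac12\big(y_{tt}-(A+\theta_t^2)y\big),\qquad
U\mapsto U+\tfrac12(2\theta_ty_t+\theta_{tt}y-2By)\omega_2.
\end{equation}
If $k_3=1$, then $[v^0,P(hu)]=P\big(h_tu+h(\theta_t-\kappa)u^\perp\big)\in\mathfrak p$, whence $\theta_t=\kappa$.
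After a constant rotation $\theta=\kappa t$, and steadiness means that $U$, $A$, $B$ and~$C$ do not depend on~$t$.

Let $\theta_t=0$. We rotate so that $\theta=0$. By~\eqref{eq:h}, $B=0$ and $k_1=2$.
A shift~\eqref{eq:y} removes $\Re C$ and changes nothing else. This gives Cases 5 and~6.

Let $\theta_t\ne0$. By~\eqref{eq:h}, $k_1=1$.
If $k_3=0$, we remove $\Re C$ by~\eqref{eq:y} and obtain Case~7.
If $k_3=1$, then~\eqref{eq:h} gives $h=e^{\alpha t}$ up to a constant factor, $B=\alpha\kappa$ and $A=\alpha^2-\kappa^2$.
For $\alpha\ne0$, a constant~$y$ removes $\Re C$ and keeps~$V$ steady, which gives Case~8.
For $\alpha=0$ we have Case~9.

\medskip\par\noindent$\boldsymbol{r_1=2.}$
We solve the conditions~\eqref{eq:Crit} for two pointwise independent elements of~$\mathfrak p$ with respect to~$\nabla V$ and integrate.
The result is
\[
V=\tfrac14x\cdot H(t)x+C^a(t)x_a+C^0(t),\qquad C^1,C^2\in\mathcal K,
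\]
with a real symmetric matrix~$H$.
The shift with $Y^a_{tt}-(HY)^a=-2\Re C^a$, followed by a gauge, deletes $\Re C^a$ and $\Re C^0$, and also $\Im C^0$ if $\ve=1$.
It leaves the other terms unchanged, so a steady potential remains steady.
Now $V$ has the form shown in Case~10, and
\[
R\big(\kappa'J+P(\chi)\big)=\kappa'V_\phi+\tfrac12(H\chi-\chi_{tt})\cdot x\quad\mbox{modulo}\ \ \mathcal K.
\]
The function $V_\phi$ is the sum of a real quadratic form and an imaginary linear form in~$x$.
So~\eqref{eq:Crit} splits into $\chi_{tt}=H\chi$ and $\kappa'V_\phi=0$.
If $V_\phi=0$, we get Cases 13 and~14.
Otherwise we get Case~10 for $k_3=0$.
For $k_3=1$, a constant rotation diagonalizes the quadratic form in $(\omega_1,\omega_2)$, and we get Cases 11 and~12.

\medskip\par
(ii) The inclusions were checked in the proof of~(i), as was the equality in Cases 15--19.
In Cases 10--14 we have also found~$\mathfrak b$ exactly.
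In Cases 11 and~12 we must have $k_3=1$, since Case~19 is the only one with $r_1=2$ and $k_3\geqslant2$, and it has $k_2=1$.
In Case~14, a nonconstant~$\tau$ requires a power nonlinearity,
and~\eqref{eq:Crit} gives $\tau_{ttt}=4\alpha\tau_t$ and $\nu\tau_t=\lambda'\tau_{tt}$.
This system has a nonconstant solution if and only if $\nu^2=4\alpha(\lambda')^2$.
In Case~10, take $V=t|x|^2+x_1x_2$. The quadratic terms of~\eqref{eq:Crit} give $\tau_t=0$ and then $\tau=0$.
In Case~13, the potential $V=t|x|^2$ gives $\tau=0$ outside the power case.
In the power case, take $V=ie^t$. Then $\tau_{ttt}=0$ and $(\tau e^t)_t=\lambda'\tau_{tt}$, so $\tau=0$.

For Cases 0--9, let $U^0$ be $\omega_1^3+\omega_2^3$ in Cases 0--2, $|x|^4$ in Cases 3 and~4, and $\omega_2^3$ in Cases 5--9,
with $\theta=0$ in Cases 0, 1, 5 and~6.
Take $U=U^0$ in the steady cases and $U=(1+it)U^0$ in the others.
The terms of highest degree in~\eqref{eq:Crit} for $v=D(\tau)+\kappa'J+P(\chi)$ give
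\[
\tau_t=0,\qquad(\kappa'-\tau\theta_t)U^0_\phi=0,
\]
and also $\tau=0$ if the factor $1+it$ is present.
For $v=P(\chi)$, the terms of highest degree give $\chi\cdot\nabla U^0=0$.
So $k_3$, $k_2$ and~$r_1$ have the same values as for the listed algebra, and by~\eqref{eq:h} so does~$k_1$.

\medskip\par
(iii) The invariant triple $(k_1,k_2,k_3)$ separates all the cases,
except possibly the pairs $(1,2)$, $(11,12)$, $(15,16)$ and $(8,9)$.
In each of the first three pairs, $\kappa$ vanishes on exactly one of the two algebras.
The algebra of Case~9 is abelian, and that of Case~8 is not.
\end{proof}

\subsection{Classification list for the entire class}

Let $\mathcal G^\sim_{\mathscr V}$ be the equivalence groupoid of~$\mathscr V$,
which is formed by the point transformations between its equations.

\begin{theorem}\label{thm:Main}
The Lie symmetry extensions in the class~$\mathscr V$ are classified up to $\mathcal G^\sim_{\mathscr V}$-equivalence
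by the disjoint union of the following lists, with the algebras~$\mathfrak g_V$ given by~\eqref{eq:Lift} and~\eqref{eq:SigmaZeta}:
\begin{itemize}\itemsep=0ex
\item Cases 0--14 with $\ve=0$ for the subclass~$\mathscr V'$;
\item Cases 0--14 with $\ve=1$ for the subclass~$\mathscr P_0$;
\item Cases 0--19 with $\ve=0$ for each subclass~$\mathscr P_\lambda$, $\lambda\ne0$.
\end{itemize}
Each list also solves the problem for its subclass up to the equivalence group of that subclass.
Up to this equivalence, and with the amendments of Remark~\ref{rem:Amendments},
these are the lists of {\rm\cite[Sections~6.1--6.3]{KP2020}}.
\end{theorem}

\begin{remark}\label{rem:Amendments}
The following amendments refer to the arXiv version of~\cite{KP2020} of March 2020.

(a) Cases 11 and~12 of the logarithmic list are stated there only for $\alpha\ne\beta$.
The potentials with $\alpha=\beta$ and $(\nu_1,\nu_2)\ne(0,0)$ have to be added to both cases.
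For example, the equation
\[
i\psi_t+\Delta\psi+\delta\psi\ln|\psi|+ix_1\psi=0
\]
has $\mathfrak a_V=\langle D(1),P(1,0),P(t,0),P(0,1),P(0,t)\rangle$ and $\dim\mathfrak g_V=7$.
By Theorem~\ref{thm:List}(iii), the added potentials cannot represent any other case.
They are not equivalent to potentials with $\alpha\ne\beta$ either,
since by~\eqref{eq:TransS} point transformations preserve the property that the Hessian of $\Re V$ is a scalar matrix.

(b) In Case~13 of the power list, the term $h_th^{-1}\omega_1$ should read $h_th^{-1}\omega_1\omega_2$, and $\kappa=1$.

(c) For the algebras of the power list to be maximal, one has to exclude $\nu=2\lambda'$ in its Case~21
and the multiples of $\sin^{-2}(\phi-\phi_0)$ in its Case~4.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Completeness in Theorem~\ref{thm:List} uses only elementary transformations,
whereas inequivalence holds with respect to all point transformations.
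Together with Corollary~\ref{cor:Partition}, this proves every claim but the last.
It remains to match the normal forms with those of~\cite{KP2020}.

For $\mathscr V'$ and~$\mathscr P_0$, the cases have the same numbers as in~\cite{KP2020}, and the generators are lifted by Remark~\ref{rem:Lift}.
The normalizations $\mu\geqslant0$ in Case~9 and $\alpha\ne0$ in Cases 11 and~12 with $\alpha\ne\beta$ are achieved by rotations.
In Case~4, the two lists parameterize the same constant coefficient of~$\phi$.
Case~7 is written in~\cite{KP2020} in terms of $\chi=hu$ and Cartesian coordinates.
Both forms are the general solution of $\chi\cdot\nabla V=\frac12\chi_{tt}\cdot x+i\ve h(t)n(t)$.

In~$\mathscr P_\lambda$, some parameters are further normalized by the time changes~\eqref{eq:Time}.
In Case~3 with $m\ne0$, the choice $T_t=|m|$ makes~$m$ constant.
In Cases 5 and~13, a solution of $\{T,t\}=-2A$ makes $A=0$.
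In Case~7, the choice $T=\theta$, after a reflection if $\theta_t<0$, makes $\theta=t$.
In Cases 6 and~14, a scaling of~$t$ makes $\alpha\in\{0,1,-1\}$.
These three values are inequivalent, since for any $v\in\mathfrak a_V$ with $\tau\ne0$ and $\kappa=0$,
the operator $({\rm ad}\,v)^2$ acts on~$\mathfrak p$ as a positive multiple of~$\alpha$.
Finally, take $T=e^{2t}$ for $\alpha=1$ and $T=\tan t$ for $\alpha=-1$, so that $\{T,t\}=-2\alpha$.
With tildes omitted and $U$ redefined, Cases 6 and~14 become
\begin{gather*}
\alpha=1\colon\quad V=\frac1t\,U\Big(\frac{x_2}{\sqrt t}\Big)\quad\mbox{and}\quad V=\frac it\Big(\frac\nu2+\lambda'\Big),\\
\alpha=-1\colon\quad V=\frac1{t^2+1}\Big(U\Big(\frac{x_2}{\sqrt{t^2+1}}\Big)+2i\lambda't\Big)\quad\mbox{and}\quad V=i\,\frac{2\lambda't+\nu}{t^2+1}.
\end{gather*}
The generator $D(1)$ becomes $2D(t)$ and $D(t^2+1)$, respectively.
For $\alpha=1$, the condition $\nu\ne\pm2\lambda'$ of Remark~\ref{rem:Max} says that $\nu/2+\lambda'\notin\{0,2\lambda'\}$,
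as stated in Remark~\ref{rem:Amendments}(c).
We have obtained all 24 cases of \cite[Section~6.3]{KP2020}, with the following correspondence of numbers:
\begin{center}\small\setlength{\tabcolsep}{3pt}
\begin{tabular}{l|*{20}{c}}
here&0&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15&16&17&18&19\\\hline
in \cite{KP2020}&0&1&2&5&6&8&9--11&13&14&15&16&17&18&19&20--22&3&4&7&12&23
\end{tabular}
\end{center}
This completes the proof.
\end{proof}

\end{document}
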